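\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\title[Components of the commuting variety in type AIII]{Irreducible components of the commuting variety of the symmetric pair $(\gl_{p+q},\gl_p\oplus\gl_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

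\begin{document}

\begin{abstract}
We study the irreducible components of the commuting variety of the symmetric pair $(\gl_{p+q},\gl_p\oplus\gl_q)$. For each fixed value of $d=p-q\geq 0$ we describe all of them, apart from a set of exceptions whose size is bounded independently of $q$. An exception can only occur when its dimension is within $d^2$ of the maximum, and this bound is sharp for every $d\geq 2$. For $d\leq 3$ we obtain the complete list. In particular there are exactly $2q+1$ components in the quasi-split case $d=1$, which settles a question of Panyushev and Yakimova.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic different from $2$. Let $V=V_0\oplus V_1$ be a $\Z/2$-graded vector space with $\dim V_0=p$ and $\dim V_1=q$, and assume that $d:=p-q\geq 0$. The decomposition $\gl(V)=\g_0\oplus\g_1$ into even and odd endomorphisms is the symmetric pair of type AIII. The group $G_0=GL(V_0)\times GL(V_1)$ acts on its commuting variety
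$$\C(p,q):=\{(x,y)\in\g_1\times\g_1 : [x,y]=0\},$$
which is also the zero fibre of the moment map for the Kronecker quiver with dimension vector $(p,q)$.

The commuting variety of a complex reductive Lie algebra is irreducible, by a theorem of Richardson \cite{Ri}. For a symmetric pair there is still a unique component of maximal dimension \cite{P1,SY}, but there may be others. The pairs for which this happens have been classified, the final cases being due to Bulois \cite{Bu}, who detected components by means of rigid pairs. Much less is known about what the other components are; the recent work \cite{Pa}, for example, deals with components of maximal dimension. In type AIII, Panyushev found that $\C(p,1)$ has three components for $p\geq 2$ \cite{P2}, and Yakimova showed that $\C(p,q)$ is reducible whenever $p>q\geq 1$ \cite{Ya}. Panyushev and Yakimova proved that $\C(q,q)$ is irreducible and that $\C(p,q)$ has at least $2\min(q,d)+1$ components \cite[Theorem~3.3, Proposition~4.4]{PY}. They asked whether $\C(q+1,q)$ has exactly three components, and suggested that their bound might always be the true number. The purpose of this article is to bound the set of components from above.

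Write $\pi_d(k)$ for the number of partitions of $k$ with at most $d$ parts. Our main result is as follows.

\begin{MainTheorem}
Each irreducible component of $\C(p,q)$ has dimension $2pq+q-k$ for some $0\leq k\leq q$. There is one component with $k=0$. For $1\leq k\leq q$ there are $2\pi_d(k)+2e_d(k)$ components, where the integers $e_d(k)\geq 0$ do not depend on $q$ and satisfy the following:
\begin{enumerate}
\item $e_d(k)=0$ unless $4\leq k\leq d^2$;
\item $e_d(d^2)>0$ for every $d\geq 2$;
\item the only non-zero values with $d\leq 3$ are
$$e_2(4)=1,\qquad e_3(4)=e_3(5)=e_3(6)=e_3(7)=1,\qquad e_3(9)=2.$$
\end{enumerate}
\end{MainTheorem}

Thus $\C(q+1,q)$ has exactly $2q+1$ components, whilst $\C(q+2,q)$ has exactly $2\lfloor q^2/4\rfloor+2q+3$ once $q\geq 4$. For any $d$ and all $q\geq d^2$ the number of components is
$$2\sum_{k=1}^q\pi_d(k)+c_d$$
for a constant $c_d$. The bound of Panyushev and Yakimova is attained only when $d=0$ or $q\leq 1$. The components counted by $2\pi_d(k)$ are easy to write down, and we call them standard; the substance of the theorem is that there are no others outside the range $4\leq k\leq d^2$. The classification is therefore complete when $d\leq 3$ or $q\leq 3$. For $d\geq 4$ we do not list the finitely many exceptions inside that range. In the course of the proof we also show that the closure of the set of semisimple pairs is cut out by two rank conditions (Corollary~\ref{principal}).

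Here is an outline of the argument. A reduction to Levi subalgebras leaves only the components which consist of nilpotent pairs. We regard such pairs as graded modules over $\kk[x,y]$. A dimension estimate shows that, for the general module in such a component, exactly one of the top and the socle has even part of dimension less than $d$. If that part is non-zero then removing it lowers $d$, and if it is zero then a reflection functor lowers $k$ by $d$. Both operations send components to components. The bound $d^2$ comes from controlling how many reflections can be applied in succession.

Section~\ref{prelim} sets up the notation and carries out the reduction to nilpotent components. The standard components are constructed in Section~\ref{standard}. Section~\ref{tools} contains the dimension estimate and the two operations, and in Section~\ref{main} we prove the theorem by induction on $d$.

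\section{Notation and preliminaries}\label{prelim}

Let $R=\kk[x,y]$, and let $R_a$ be the space of forms of degree $a$, with $R_a=0$ for $a<0$. We grade $R$ by $\Z/2$ with $x$ and $y$ odd. By a \emph{module} we mean a finite dimensional graded $R$-module $M=M_0\oplus M_1$, and we say that $M$ has \emph{type} $(k,d)$ if $\dim M_1=k$ and $\dim M_0=k+d$. The $G_0$-orbits in $\C(k+d,k)$ are the isomorphism classes of modules of type $(k,d)$. The group $GL_2$ also acts, by linear substitutions in $x$ and $y$. Since $G_0\times GL_2$ is connected it preserves every irreducible component.

A module is \emph{nilpotent} if $x$ and $y$ act nilpotently. We write $\N(k,d)$ for the set of irreducible components of $\C(k+d,k)$ which consist of nilpotent modules. The variety $\C(d,0)$ is a point, and so $\N(0,d)$ has one element.

For a module $M$ of type $(k,d)$ consider the maps
$$M_0\xrightarrow{\ \alpha\ }M_1\oplus M_1\xrightarrow{\ \beta\ }M_0,\qquad \alpha(m)=(xm,ym),\quad \beta(u,v)=yu-xv.$$
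To give a pair of odd operators is the same as to give a pair $(\alpha,\beta)$, and we have
\begin{equation}\label{blocks}
\alpha\beta=\begin{pmatrix} xy & -x^2\\ y^2 & -yx\end{pmatrix}.
\end{equation}
Hence $x$ and $y$ commute if and only if $\beta\alpha=0$ and the diagonal blocks of $\alpha\beta$ sum to zero. Put
$$s(M):=\dim\Ker\alpha,\qquad t(M):=\dim\Coker\beta.$$
These are the dimensions of the even parts of $\Ker x\cap\Ker y$ and of $M/(xM+yM)$. They are upper semicontinuous, and they are exchanged by passing to the dual module $M^*$. Since $\rank\alpha+\rank\beta\leq 2k$ we have
\begin{equation}\label{st}
s(M)+t(M)\geq 2d,
\end{equation}
with equality if and only if $\im\alpha=\Ker\beta$.

We shall use one more invariant. Let $\kappa(M)$ be the least degree of a non-zero polynomial $u(z)\in M_1[z]$ such that $(y-zx)u(z)=0$, with $\kappa(M)=\infty$ if there is none. By Cramer's rule $\kappa(M)\leq k$ whenever it is finite, and for each $j$ the condition $\kappa(M)\geq j$ is open. For an irreducible component $Z$ we write $s(Z)$, $t(Z)$ and $\kappa(Z)$ for the values taken on a dense open subset, and $Z^*$ for the component formed by the dual modules.

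\begin{Lemma}\label{nildim}
The set of nilpotent modules in $\C(k+d,k)$ has dimension at most $2k(k+d)$, and every $Z\in\N(k,d)$ has dimension exactly $2k(k+d)$.
\end{Lemma}
\begin{proof}
The centraliser of $x$ in $\g_1$ is the orthogonal complement of $[\g_0,x]$ for the trace form. The stabiliser of $x$ in $G_0$ is open in the centraliser of $x$ in $\g_0$, so the orbit of $x$ has dimension $\dim[\g_0,x]$. Therefore the commuting pairs with $x$ in a given orbit form a vector bundle of total dimension $\dim\g_1=2k(k+d)$. By the graded Jordan normal form there are finitely many nilpotent orbits. This proves the first claim. It also shows that $Z$ lies in the closure of one of these bundles, and so coincides with it.
\end{proof}

The next result is an instance of Richardson's reduction to Levi subalgebras \cite{Ri}; for symmetric pairs see \cite{PY} and \cite[\S 2]{Bu}. We give a proof of the precise form which we need. For $0\leq k\leq q$ and $Z\in\N(k,d)$, let $\widetilde Z\subseteq\C(p,q)$ be the closure of the set of modules isomorphic to some $M'\oplus M''$, where $M'\in Z$ and $x$ is invertible on $M''$.

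\begin{Proposition}\label{levi}
The map $Z\mapsto\widetilde Z$ is a bijection from $\bigsqcup_{k=0}^q\N(k,d)$ to the set of irreducible components of $\C(p,q)$. For $Z\in\N(k,d)$ we have $\dim\widetilde Z=2pq+q-k$.
\end{Proposition}
\begin{proof}
Fix $k$, put $n=q-k$, and choose a graded decomposition $V=V'\oplus V''$ with $\dim V''_0=\dim V''_1=n$. Let $L\subseteq G_0$ be the subgroup preserving both summands. Let $\C''$ be the variety of module structures on $V''$ with $x$ invertible. Such a structure amounts to an isomorphism $x:V''_0\to V''_1$ together with the commuting pair $(x^2,x^{-1}y)$ of endomorphisms of $V''_0$, the first of which is invertible. The variety of pairs of commuting $n\times n$ matrices is irreducible of dimension $n^2+n$ \cite{MT,Ge}, so $\C''$ is irreducible of dimension $2n^2+n$.

Let $\mathfrak l^\circ\subseteq\g_1$ consist of the elements $x=x'\oplus x''$ such that $x''$ is invertible and has no eigenvalue in common with $x'$. For such $x$ the operator $\ad x$ is invertible on $\Hom(V',V'')\oplus\Hom(V'',V')$. It follows that $G_0\times^L\mathfrak l^\circ\to\g_1$ is \'etale, and that every $y$ commuting with $x$ preserves $V'$ and $V''$. Pulling back to $\C(p,q)$ gives an \'etale map
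$$G_0\times^L U\longrightarrow\C(p,q),$$
where $U$ is the open subset of $\C(k+d,k)\times\C''$ on which $x\in\mathfrak l^\circ$. The irreducible components of the source correspond to those of $\C(k+d,k)$, and each maps onto a dense subset of a component of $\C(p,q)$ of the same dimension. In particular $\widetilde Z$ is a component for $Z\in\N(k,d)$, and by Lemma~\ref{nildim} its dimension is
$$2n(2k+d)+2k(k+d)+2n^2+n=2pq+n.$$
We recover $Z$ from $\widetilde Z$ by taking the generalised kernel of $x$ on a general module, so the map is injective.

Now let $X$ be any component of $\C(p,q)$. Choose $M\in X$ lying on no other component, such that the generalised kernel $M'$ of $x$ has the least dimension occurring on $X$. We have $M=M'\oplus M''$ with $x$ invertible on $M''$, so $M'$ has type $(k,d)$ for some $k$. Let $Z$ be a component of $\C(k+d,k)$ containing $M'$. The component of $\C(p,q)$ associated to $Z$ in the last paragraph contains $M$, and so it equals $X$. By minimality $x$ is nilpotent throughout $Z$. The same holds for $y$ because $Z$ is $GL_2$-stable. Hence $Z\in\N(k,d)$ and $X=\widetilde Z$.
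\end{proof}

\section{The standard components}\label{standard}

By the \emph{pencil} of a module $M$ we mean the pair of maps $x,y:M_1\to M_0$. A pencil is regular if some linear combination of the two maps is invertible. Kronecker's theorem \cite[Chapter~XII]{Ga} states that every pencil is a direct sum of a regular pencil, of pencils $R_{a-1}\to R_a$ given by multiplication, and of their transposes $R_a^*\to R_{a-1}^*$, with $a\geq 0$. The summands are unique up to isomorphism.

Call $M$ \emph{positive} if every non-zero $l\in R_1$ is injective on $M_1$. Call $M$ \emph{negative} if $M^*$ is positive, which means that $lM_0=M_1$ for all such $l$. These are open conditions. A component is called positive or negative if it contains a module of that kind, and in either case we say that it is \emph{standard}.

A non-zero regular pencil has a singular member. So the pencil of a positive module of type $(k,d)$ is isomorphic to
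\begin{equation}\label{pencil}
M_1=\bigoplus_{i=1}^d R_{\lambda_i-1}\longrightarrow M_0=\bigoplus_{i=1}^d R_{\lambda_i}
\end{equation}
for a unique partition $\lambda=(\lambda_1\geq\dots\geq\lambda_d\geq 0)$ of $k$, which we call the \emph{shape} of $M$. Let $Z_\lambda^+$ be the closure of the set of positive modules of shape $\lambda$, and let $Z_\lambda^-$ be its dual.

\begin{Proposition}\label{positive}
The following hold.
\begin{enumerate}
\item The module structures with pencil \eqref{pencil} correspond to the matrices $\phi=(\phi_{ij})$ with $\phi_{ij}\in R_{\lambda_i-\lambda_j-2}$. Here $\phi$ is viewed as a map $M_0\to\bigoplus_i R_{\lambda_i-2}$, and $x,y$ act on $M_0$ as $x\phi$, $y\phi$.
\item The $Z_\lambda^+$ are pairwise distinct, and they are exactly the positive components of $\C(k+d,k)$. They belong to $\N(k,d)$, and $t(Z_\lambda^+)$ is the number of $i$ with $\lambda_i=0$.
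\item If $M$ is positive of shape $\lambda$, with $d\geq 1$ and $\lambda_d\geq 1$, then $s(M)\geq 2d+\lambda_d-1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose that a linear map $f:R_a\to R_b$ satisfies $xf(yu)=yf(xu)$ for all $u\in R_{a-1}$. Then $f(x^{a-i}y^i)=(y/x)^if(x^a)$ for all $i$, so $x^a$ divides $f(x^a)$ and $f$ is multiplication by an element of $R_{b-a}$.

Let $x',y':M_0\to M_1$ be linear maps. The commutation relation on $M_0$ reads $xy'(m)=yx'(m)$, and it holds if and only if $x'=x\phi$ and $y'=y\phi$ for a linear map $\phi:M_0\to\bigoplus_iR_{\lambda_i-2}$. The relation on $M_1$ then reads $x\phi(yu)=y\phi(xu)$. Part (1) follows from the first paragraph.

For the same reason the endomorphisms of the pencil \eqref{pencil} are the matrices with $(i,j)$ entry in $R_{\lambda_i-\lambda_j}$. We have $\dim R_a-\dim R_{-a-2}=a+1$ for all $a\in\Z$. Hence the positive modules of shape $\lambda$ form a vector bundle over an orbit of pencils, of total dimension
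$$k^2+(k+d)^2-\sum_{i,j}(\lambda_i-\lambda_j+1)=2k(k+d).$$
The open set of positive modules is thus a finite disjoint union of irreducible locally closed sets of equal dimension, whose closures must be the positive components.

If a module is not nilpotent then $x^2,xy,y^2$ have a common eigenvector $u\in M_1$ with eigenvalues $a^2,ab,b^2$, where $(a,b)\neq(0,0)$. Say $a\neq 0$, and put $l=bx-ay$. Then $xlu=0$, so $a^2lu=x^2lu=0$, and the module is not positive. This shows that $Z_\lambda^+\in\N(k,d)$. The value of $t$ can be read from \eqref{pencil}, which completes (2).

For (3) note that $\Ker\alpha=\Ker\phi$ and that the last row of $\phi$ is zero. Therefore
$$s(M)\geq\sum_{i\leq d}(\lambda_i+1)-\sum_{i<d}(\lambda_i-1)=2d+\lambda_d-1.\qedhere$$
\end{proof}

The following estimate is the origin of the number $d^2$ in the main theorem.

\begin{Lemma}\label{negative}
Let $M$ be a negative module of type $(k,d)$ with $k\geq 1$, and suppose that $\kappa(M)\geq j\geq 1$. Then $j+1\leq k\leq d(d-j)$.
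\end{Lemma}
\begin{proof}
Put $F_n=R_nM_0$ and $h_n=\dim F_n/F_{n+2}$. Then $F_0=M_0$ and $F_1=M_1$, and $F_n=0$ for large $n$ because $M$ is nilpotent. For each non-zero $l\in R_1$ we have $lF_n=R_nM_1=F_{n+1}$, so $l$ maps $F_n/F_{n+2}$ onto $F_{n+1}/F_{n+3}$. A pencil of square matrices has a singular member, and so $h_{n+1}<h_n$ whenever $h_n\neq 0$.

Let $r\geq 1$ be the number of odd $n$ with $h_n\neq 0$, and set
$$\rho:=\dim F_1-\dim F_2=h_0-d.$$
Then $\rho=\sum_{i=1}^r(h_{2i-1}-h_{2i})\geq r$, and
\begin{equation}\label{sum}
k=\sum_{i=1}^r h_{2i-1}\leq\sum_{i=1}^r(h_0-2i+1)=r(h_0-r).
\end{equation}

Let $N$ be the dual of the submodule $F_1\oplus F_2$, graded so that $N_0=F_1^*$ and $N_1=F_2^*$. It is positive, of some shape $\mu=(\mu_1,\dots,\mu_\rho)$, and $s(N)=h_1$. Evaluation at $(x,y)=(1,z)$ on the summand $R_{\mu_\rho}$ of $N_0$ defines an element of $N_0^*[z]=M_1[z]$. It has degree $\mu_\rho$ and it is killed by $y-zx$, so $\mu_\rho\geq j$. By Proposition~\ref{positive}(3),
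$$d+\rho=h_0>h_1\geq 2\rho+j-1.$$
Hence $k\geq h_1\geq j+1$ and $\rho\leq d-j$. We also have $r\leq\rho\leq h_0/2$, so \eqref{sum} gives $k\leq\rho(h_0-\rho)=\rho d\leq d(d-j)$.
\end{proof}

For components which are not positive there is a different bound on $\kappa$.

\begin{Lemma}\label{kappa}
If $Z\in\N(k,d)$ is not positive then $\kappa(Z)\leq s(Z)$.
\end{Lemma}
\begin{proof}
Let $M\in Z$ be a general module, lying on no other component. The modules with the same pencil as $M$ form a linear space through $M$, so they all lie in $Z$ and are nilpotent. Suppose that the pencil has a non-zero regular summand $A_1\to A_0$, on which $l\in R_1$ is invertible. Let $x$ and $y$ act on $A_0$ by $l^{-1}xl^{-1}$ and $l^{-1}yl^{-1}$, and by zero on the complementary summand of $M_0$. The operators $l^{-1}x$ and $l^{-1}y$ commute, since the identity is a linear combination of them, and so this is a module structure. It is not nilpotent, because $l^2$ is the identity on $A_1$. This contradiction shows that the regular summand is zero.

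As $M$ is not positive, its pencil must have a summand $R_a^*\to R_{a-1}^*$. Thus every non-zero $l\in R_1$ has a non-zero kernel on $M_1$. Put
$$S_0=\Ker\alpha,\qquad S_1=\{u\in M_1: xu,yu\in S_0\}.$$
Complete $l$ to a basis $l,l'$ of $R_1$. Since $l'$ is nilpotent there is a non-zero $u\in M_1$ with $lu=0$ and $(l')^2u=0$, and such a vector lies in $S_1$. Hence $y-zx:S_1\to S_0$ fails to be injective for every $z\in\kk$, and so it has a non-zero kernel over $\kk(z)$. By Cramer's rule this kernel contains a non-zero polynomial vector of degree at most $\dim S_0=s(M)$.
\end{proof}

\section{Rank conditions and reflections}\label{tools}

Let $P(k,d)\subseteq\C(k+d,k)$ be the closed subset where $s\geq d$ and $t\geq d$. Equivalently, $\alpha$ and $\beta$ both have rank at most $k$. Rank conditions of this kind underlie the lower bound in \cite[Proposition~4.4]{PY}. We estimate the dimension of $P(k,d)$ by combining Kempf's resolution of a variety of complexes \cite{Ke} with the familiar fact that one of the moment map equations of a quiver is redundant (see \cite{CB}).

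\begin{Proposition}\label{estimate}
If $k\geq 1$ then every irreducible component of $P(k,d)$ has dimension greater than $2k(k+d)$.
\end{Proposition}
\begin{proof}
Take $\dim V_1=k$ and $\dim V_0=k+d$. Let $Y$ be the variety of pairs $(\alpha,\beta)$ such that $\beta\alpha=0$ and both ranks are at most $k$. A pair lies in $Y$ if and only if there is a $k$-dimensional subspace $\Lambda\subseteq V_1\oplus V_1$ with $\im\alpha\subseteq\Lambda\subseteq\Ker\beta$. So $Y$ is the image of the vector bundle over the Grassmannian of such subspaces with fibre
$$\Hom(V_0,\Lambda)\oplus\Hom((V_1\oplus V_1)/\Lambda,V_0).$$
At a general point of the bundle $\Lambda=\im\alpha$. Hence $Y$ is irreducible of dimension $k^2+2k(k+d)$.

Inside $Y$ the set $P(k,d)$ is defined by the vanishing of the sum of the diagonal blocks of $\alpha\beta$. This sum is a $k\times k$ matrix with the same trace as $\beta\alpha=0$. Therefore $P(k,d)$ is defined in $Y$ by $k^2-1$ equations, and the claim follows from Krull's theorem.
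\end{proof}

\begin{Corollary}\label{dichotomy}
If $Z\in\N(k,d)$ and $k\geq 1$ then exactly one of the inequalities $t(Z)<d$ and $s(Z)<d$ holds.
\end{Corollary}
\begin{proof}
At most one holds, by \eqref{st}. If neither holds then $Z$ is contained in $P(k,d)$, and so it is a component of $P(k,d)$. This contradicts Lemma~\ref{nildim} and Proposition~\ref{estimate}.
\end{proof}

The estimate also identifies the component of maximal dimension. For $d=0$ we recover \cite[Theorem~3.3]{PY}.

\begin{Corollary}\label{principal}
The variety $P(q,d)$ is irreducible, and it is the closure of the set of pairs of semisimple elements in $\C(p,q)$.
\end{Corollary}
\begin{proof}
The sets $P(k,d)$ are closed and stable under $G_0\times GL_2$, and neither $s$ nor $t$ changes when we add a summand on which $x$ is invertible. So the proof of Proposition~\ref{levi} shows that each component of $P(q,d)$ has the form $\widetilde Z$, where $Z$ is a component of some $P(k,d)$ consisting of nilpotent modules. By Lemma~\ref{nildim} and Proposition~\ref{estimate} we must have $k=0$. Thus $P(q,d)$ is irreducible. Its general member is $M'\oplus M''$, where $x=y=0$ on $M'$ and $x$ has distinct eigenvalues on $M''$, so $x$ and $y$ are semisimple.

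Conversely, if $x$ and $y$ are semisimple then $M=M'\oplus M''$, where $x=y=0$ on $M'$ and some linear form is invertible on $M''$. It follows that $s(M)=t(M)=\dim M'_0\geq d$.
\end{proof}

We now introduce two operations on components. For Lusztig's nilpotent varieties the first appears in \cite[\S 12]{Lu} and \cite{KS}, and the second is the reflection functor of \cite{BK} (see also \cite{CH}). We need them for components of the whole commuting variety, so we include the proofs.

For a module $M$ let $M^\flat$ be the submodule $\im\beta\oplus M_1$. Clearly $t(M^\flat)=0$ and $\kappa(M^\flat)=\kappa(M)$, and $M^\flat$ is positive if and only if $M$ is.

\begin{Lemma}\label{flat}
Let $0\leq c\leq d$. The assignment $M\mapsto M^\flat$ induces a bijection between the irreducible components of the locus $\{t=c\}$ in $\C(k+d,k)$ and those of the open set $\{t=0\}$ in $\C(k+d-c,k)$.

In particular each $Z\in\N(k,d)$ with $t(Z)=c$ gives a component $Z^\flat\in\N(k,d-c)$, and $Z$ is determined by $Z^\flat$ and $c$. We have $t(Z^\flat)=0$ and $\kappa(Z^\flat)=\kappa(Z)$, and $Z^\flat$ is positive if and only if $Z$ is.
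\end{Lemma}
\begin{proof}
Fix a subspace $W\subseteq V_0$ of codimension $c$. A module with $\im\beta=W$ is given by a module structure on $W\oplus V_1$ with $t=0$, together with an extension of $\alpha:W\to\Ker\beta$ to $V_0$. The extension is arbitrary, because it does not affect $\alpha\beta$. These modules therefore form a vector bundle $E$ over $\{t=0\}$. The locus $\{t=c\}$ is $G_0\times^QE$, where $Q$ is the stabiliser of $W$. As $Q$ and $G_0$ are connected we obtain the bijection. If $t(Z)=c$ then $Z\cap\{t=c\}$ is dense in $Z$ and is a component of $\{t=c\}$, and the remaining claims follow.
\end{proof}

Next let $M$ have type $(k,d)$, with $t(M)=0$. Define a module $\Sigma M$ of type $(k-d,d)$ by
$$(\Sigma M)_0=M_1,\qquad(\Sigma M)_1=\Ker\beta.$$
For $w\in M_1$ and $(u,v)\in\Ker\beta$ the action is
$$x\cdot w=(x^2w,xyw),\quad y\cdot w=(xyw,y^2w),\quad x\cdot(u,v)=u,\quad y\cdot(u,v)=v.$$

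\begin{Lemma}\label{reflect}
For $k\geq d$ the operation $\Sigma$ induces a bijection
$$\{Z\in\N(k,d): t(Z)=0\}\longrightarrow\{Z'\in\N(k-d,d):\kappa(Z')\geq 1\}.$$
We have $\kappa(\Sigma Z)=\kappa(Z)+1$, and $\Sigma Z$ is positive if and only if $Z$ is.
\end{Lemma}
\begin{proof}
Let $U=\kk^k$. Let $T$ be the variety of pairs $(X,\Lambda)$, where $X\in\End(U\oplus U)$ has diagonal blocks summing to zero and $\Lambda$ is a subspace of dimension $k-d$ with $\im X\subseteq\Lambda\subseteq\Ker X$.

A module $M$ of type $(k,d)$ with $M_1=U$ and $t(M)=0$ gives the point $(\alpha\beta,\Ker\beta)$ of $T$. Conversely, a point of $T$ and an isomorphism $(U\oplus U)/\Lambda\to M_0$ determine such a module. Hence $\{t=0\}\subseteq\C(k+d,k)$ is a principal $GL_{k+d}$-bundle over $T$.

Now let $N$ have type $(k-d,d)$, with $N_0=U$. The formulas defining $\alpha$ and $\beta$ also define maps $\alpha':N_1\to U\oplus U$ and $\beta':U\oplus U\to N_1$, and $\kappa(N)\geq 1$ if and only if $\alpha'$ is injective. In that case $N$ gives the point $(\alpha'\beta',\im\alpha')$ of $T$. Conversely, a point of $T$ and an isomorphism $N_1\to\Lambda$ determine such a module. Hence $\{\kappa\geq 1\}\subseteq\C(k,k-d)$ is a principal $GL_{k-d}$-bundle over $T$.

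The components of both open sets therefore correspond to those of $T$, and $M$ and $\Sigma M$ lie over the same point. By \eqref{blocks} each of them is nilpotent if and only if the blocks of $X$ are nilpotent. This gives the bijection.

An element $(u(z),v(z))$ of $(\Ker\beta)[z]$ is killed by $y-zx$ if and only if $v=zu$, and $(u,zu)$ lies in $(\Ker\beta)[z]$ if and only if $(y-zx)u=0$. Thus $\kappa(\Sigma M)=\kappa(M)+1$. Similarly the kernel of a non-zero form $l=ax+by$ on $(\Sigma M)_1$ consists of the vectors $(bw,-aw)$ with $w\in M_1$ and $lw=0$. This proves the last claim.
\end{proof}

\section{The proof of the main theorem}\label{main}

Let $Z\in\N(k,d)$ with $k\geq 1$. We call $Z$ \emph{ascending} if $t(Z)<d$ and \emph{descending} if $s(Z)<d$. By Corollary~\ref{dichotomy} it is exactly one of these, and duality exchanges the two kinds. By Proposition~\ref{positive}(2) the positive components are ascending and the negative ones are descending, so there are $2\pi_d(k)$ standard components.

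We call the other members of $\N(k,d)$ \emph{exceptional}, and we define $e_d(k)$ to be the number of those which are ascending. Then $\N(k,d)$ has $2\pi_d(k)+2e_d(k)$ elements, and in view of Proposition~\ref{levi} it remains to prove parts (1), (2) and (3). We shall use the following observations, which are immediate from Lemmas~\ref{flat} and~\ref{reflect}.
\begin{enumerate}
\item[(i)] An ascending component is exceptional if and only if it is not positive. If $Z$ is ascending and exceptional then so is $Z^\flat$.
\item[(ii)] Suppose that $Z'\in\N(k',d)$ is not positive and that $\kappa(Z')\geq j\geq 1$. Then $\Sigma^{-j}Z'\in\N(k'+jd,d)$ is defined. It has $t=0$, and it is ascending and exceptional.
\end{enumerate}

\begin{proof}[Proof of (1)]
We use induction on $d$. If $d=0$ then $\N(k,0)$ is empty for $k\geq 1$, by Corollary~\ref{dichotomy}. Let $d\geq 1$, and let $Z\in\N(k,d)$ be ascending and exceptional. If $t(Z)>0$ then the inductive hypothesis applies to $Z^\flat$, and gives $4\leq k\leq(d-t(Z))^2$.

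Suppose then that $t(Z)=0$. Apply $\Sigma$ repeatedly for as long as $t$ remains zero. Each step lowers $k$ by $d$, so after $j\geq 1$ steps we reach
$$Z':=\Sigma^jZ\in\N(k',d),\qquad k'=k-jd,$$
with $t(Z')>0$. By Lemma~\ref{reflect} we have $\kappa(Z')\geq j$, and $Z'$ is not positive. In particular $k'\geq 1$. There are three possibilities.

\smallskip
\emph{Case (a): $Z'$ is ascending.} Put $e=d-t(Z')$, so that $1\leq e<d$. The component $(Z')^\flat\in\N(k',e)$ is not positive and has $\kappa\geq j$. By (ii) the component $\Sigma^{-j}(Z')^\flat$ is exceptional, and so $4\leq k'+je\leq e^2$ by induction. In particular $j\leq e$, and
$$4\leq k=(k'+je)+j(d-e)\leq e^2+e(d-e)\leq d^2.$$

\smallskip
\emph{Case (b): $Z'$ is descending and exceptional.} Put $s=s(Z')$. Lemma~\ref{kappa} gives $1\leq j\leq s<d$. By (i) the component $((Z')^*)^\flat\in\N(k',d-s)$ is exceptional, and so $4\leq k'\leq(d-s)^2$ by induction. Hence
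$$4\leq k=k'+jd\leq(d-s)^2+sd\leq d^2.$$

\smallskip
\emph{Case (c): $Z'$ is negative.} Lemma~\ref{negative} gives $2\leq k'\leq d(d-j)$. Hence $d\geq 2$ and $4\leq k=k'+jd\leq d^2$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $d\geq 2$ and consider
$$(x,y)^{d-2}/(x,y)^{d+1}=R_{d-2}\oplus R_{d-1}\oplus R_d,$$
graded so that $R_{d-1}$ is the odd part. This is a positive module of type $(d,d)$ and shape $(d,0,\dots,0)$. Let $M$ be its dual. The kernel of $y-zx$ on $M_1[z]=R_{d-1}^*[z]$ is generated by evaluation at $(1,z)$, whose coordinates are $1,z,\dots,z^{d-1}$. So $\kappa(M)=d-1$, and
\begin{equation}\label{example}
\kappa(Z^-_{(d,0,\dots,0)})\geq d-1.
\end{equation}
This component is descending, so it is not positive. Applying (ii) with $j=d-1$ gives an ascending exceptional component in $\N(d^2,d)$.
\end{proof}

\begin{proof}[Proof of (3)]
By (1) we may assume that $d$ is $2$ or $3$. We list the ascending exceptional components by following the cases in the proof of (1).

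Those which fall under case (c) are exactly the components $\Sigma^{-j}Z_\lambda^-$ with $\lambda\neq 0$ and $1\leq j\leq\kappa(Z_\lambda^-)$. They are pairwise distinct, because $t(Z_\lambda^-)>0$. By duality, $\kappa(Z_\lambda^-)\geq 1$ if and only if $M_1=xM_0+yM_0$ for some positive module $M$ of shape $\lambda$. In the notation of Proposition~\ref{positive}(1), this says that some matrix $\phi$ defines a surjection
$$\bigoplus_iR_{\lambda_i+1}\longrightarrow\bigoplus_iR_{\lambda_i-1}.$$
The matrix $\phi$ is strictly upper triangular, and so we need $\lambda_d=0$. The remaining shapes behave as follows.
\begin{itemize}
\item For $\lambda=(a,0)$ we need a form of degree $a-2$ which maps $R_1$ onto $R_{a-1}$. This exists only for $a=2$.
\item For $\lambda=(a,0,0)$ we need two forms of degree $a-2$ which map $R_1\oplus R_1$ onto $R_{a-1}$. This forces $2\leq a\leq 4$, and then $x^{a-2},y^{a-2}$ will do.
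\item For $\lambda=(a,b,0)$ with $b\geq 1$ the entry $\phi_{23}$ must map $R_1$ onto $R_{b-1}$, so $b=2$ and this map is bijective. Then $\phi$ is surjective if and only if $\phi_{12}$ maps $R_3$ onto $R_{a-1}$, which can be arranged exactly when $a=4$.
\end{itemize}
By Lemma~\ref{negative}, a value $j\geq 2$ is possible only when $d=3$, $j=2$ and $\lambda$ is a partition of $3$. It does occur for $\lambda=(3,0,0)$, by \eqref{example}. So case (c) contributes one component
$$A:=\Sigma^{-1}Z^-_{(2,0)}\in\N(4,2)$$
when $d=2$. When $d=3$ it contributes five components: four with $j=1$ and $k=5,6,7,9$, and one with $j=2$ and $k=9$.

Each of the other cases in the proof of (1) produces an ascending exceptional component with a smaller value of $d$. Hence $A$ is the only one with $d=2$. From now on let $d=3$, so that the smaller component must be $A$.

A general member of $A$ is $M=\Sigma^{-1}N$ with $N$ negative. Since $\beta$ is surjective we have
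$$\im\alpha=\im\alpha\beta=x\cdot N_0+y\cdot N_0=N_1=\Ker\beta.$$
Consequently every module $M'$ of type $(4,3)$ with $(M')^\flat=M$ is isomorphic to $M\oplus\kk$, where $\kk$ is even, and equality holds in \eqref{st} for $M'$. As $s$ and $t$ are upper semicontinuous, \eqref{st} shows that $t=1$ on a neighbourhood of $M'$ in $\C(7,4)$. The component of $\{t=1\}$ which corresponds to $A$ under Lemma~\ref{flat} is therefore dense in a component $B$ of $\C(7,4)$. It consists of nilpotent modules, and it is ascending and not positive. So $B$ is the unique ascending exceptional component with $d=3$ and $t>0$, and it has $k=4$.

It remains to exclude cases (a) and (b). In case (a) both $(Z')^\flat$ and $\Sigma^{-j}(Z')^\flat$ would equal $A$, although they have different values of $k$. In case (b) we would have $(Z')^*=B$ and $\kappa(Z')\geq 1$, so a general module $M\oplus\kk$ in $B$ would satisfy $M_1=xM_0+yM_0$. Together with $t(M)=0$ this gives $M=xM+yM$, which is impossible for a non-zero nilpotent module. The list is therefore complete.
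\end{proof}

\end{document}
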